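# Inclusive photoproduction of hadrons near threshold at three loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the QCD prediction for direct photoproduction of large-$p_T$ hadrons at fixed rapidity to three loops in the threshold limit. We determine all terms of the partonic cross sections that are singular at threshold, including the $\delta$-function terms, through next-to-next-to-next-to-leading order (N³LO). We also resum the threshold logarithms to N³LL′ accuracy, which fixes the seven highest towers at every order. The colour dependence is exact. The missing ingredient has been the three-loop soft function with one incoming and two outgoing Wilson lines. We show that it coincides, to all orders, with the soft function of prompt-photon production, which has two incoming lines and is known to three loops.

## 1. Introduction

The transverse-momentum ($p_T$) and rapidity spectra of hadrons photoproduced at HERA and COMPASS test the factorization theorem and the universality of fragmentation functions. Precise data of this kind are expected from the Electron-Ion Collider. In all these experiments, the lepton beam supplies quasi-real photons with the Weizsäcker-Williams spectrum, so that the task for QCD is to predict $\gamma p\to h+X$.

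The photon takes part in the hard scattering either itself (direct photoproduction) or through its parton densities (resolved photoproduction). Kniehl [1] presented the next-to-leading-order (NLO) prediction for both mechanisms, building on Refs. [2,3]. He found that the direct one takes over at $p_T\approx15$ GeV under HERA conditions, and that a scale uncertainty of 20% remains there.

Since parton densities and fragmentation functions fall steeply, large $p_T$ favours the partonic threshold, where the system recoiling against the observed parton has a small invariant mass. Each order in $\alpha_s$ then brings two more logarithms of this mass. For photoproduction, these have been resummed to next-to-leading-logarithmic (NLL) accuracy [4]. For hadronic collisions, the resummation has been developed to NNLL [5,6], and Ref. [6] notes that this carries over to photoproduction. Numerical NNLO results exist for hadronic collisions [7] and for deep-inelastic scattering at finite $p_T$ [8]. The N³LO calculation of semi-inclusive deep-inelastic scattering [9] is of $O(\alpha_s^3)$, which at finite $p_T$ is again NNLO.

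In this paper, we shall obtain the singular terms of direct photoproduction through $O(\alpha\alpha_s^4)$, i.e. N³LO, together with their N³LL′ resummation. The three-loop amplitudes [10] and jet functions [11] are available. The soft function is known to two [12] and three [13] loops, but for two incoming coloured partons, whereas photoproduction has only one.

Independence of the orientation of Wilson lines has been established at two loops [14] and, for certain two-line soft functions, beyond that [15–17]. We know of no such result for three lines at three loops. We shall derive one, valid to all orders. The new observation is that the line of the recoiling jet can be reversed at no cost, after which the arguments known from the two-line case become applicable.

## 2. Formalism

We adopt the variables of Ref. [1]. For $\gamma(p_\gamma)+b(p_b)\to c(p_c)+X$, let $s=(p_\gamma+p_b)^2$, $t=(p_\gamma-p_c)^2$, $u=(p_b-p_c)^2$, $v=1+t/s$, and $w=-u/(s+t)$. The direct cross section reads

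$$
E_h\frac{d^3\sigma}{d^3p_h}=\sum_{b,c}\int dx_p\frac{dx_h}{x_h^2}\,G_{b/p}(x_p,M_p^2)\,D_{h/c}(x_h,M_h^2)\,\frac{\sigma_{bc}(s,v,w)}{\pi s}.\tag{1}
$$

We work in the $\overline{\rm MS}$ scheme with $N_F$ massless flavours and write $a_s=\alpha_s(\mu^2)/4\pi$. The squared mass of $X$ is $s_4=sv(1-w)$. The threshold $w\to1$ is therefore probed by the large-$N$ limit of

$$
\tilde\sigma_{bc}(s,v,N)=\int_0^1dw\,w^{N-1}\sigma_{bc}(s,v,w)\tag{2}
$$

at fixed $s$ and $0<v<1$.

In this limit, $X$ consists of a jet of mass $m$, initiated by a parton $d$, and of soft radiation with total momentum $k$, so that $s_4=m^2+2p_d\cdot k$. For $M_p=M_h=\mu$, one has at each order

$$
\tilde\sigma_{bc}=H_{bc}(s,v;\mu^2)\,\tilde S(\ell_S,a_s)\,\tilde J_d(\ell_J,a_s)+O(N^{-1}\ln^kN).\tag{3}
$$

This is the standard threshold factorization [5,6,18], written with the operator definitions of Ref. [19]. We take it from the literature. No factors appear for the directions of $b$ and $c$, because energetic radiation there would give $s_4=O(s)$ and the virtual graphs are scaleless. The poles left in the product of the bare factors are those removed by $\overline{\rm MS}$ mass factorization, so each factor is renormalized minimally.

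The hard function is $H_{bc}=\overline{|{\cal M}_{\rm fin}|^2}/(16\pi sv)$, where ${\cal M}_{\rm fin}$ is the $\gamma b\to cd$ amplitude with its infrared poles minimally subtracted. The functions $\tilde J_d$ and $\tilde S$ are the Laplace transforms, with variable $N/(sv)$, of the inclusive jet function $J_d(m^2)$ and of the soft function $S(\omega)$, where $\omega=2p_d\cdot k$.

To define $S$, we introduce the light-like vectors $n_i=2p_i$ and the Wilson lines

$$
Y_i^{\eta}(x)={\rm P}\exp\left[ig\int_0^\infty d\sigma\,\eta\,n_i\cdot A^a(x+\eta\sigma n_i)\,T_i^a\right].\tag{4}
$$

Here, $\eta=+$ for an outgoing and $\eta=-$ for an incoming parton. All colour charges are counted as outgoing, and larger $\sigma$ stands to the left. With $\cal C$ the normalized colour tensor of the amplitude and $P$ the momentum operator, we put

$$
\begin{aligned}
S^{\eta_b\eta_c\eta_d}(\omega)&=\langle0|O^\dagger\,\delta(\omega-n_d\cdot P)\,O|0\rangle,\\
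O&={\rm T}\left[Y_b^{\eta_b}(0)Y_c^{\eta_c}(0)Y_d^{\eta_d}(0)\right]{\cal C},
\end{aligned}\tag{5}
$$

where the open colour indices are summed over. Equation (3) contains $S^{-++}$. The function calculated in Refs. [12,13], which describes $b\bar c\to\gamma d$, is $S^{--+}$.

The lines are invariant under rescalings of the $n_i$. For any orientation, $\omega S(\omega)$ thus depends on the kinematics only through $\omega^2\,2n_b\cdot n_c/(n_b\cdot n_d\;n_c\cdot n_d)$ [12]. In our case, this equals $\omega^2v/[s(1-v)]$. With $\bar N=Ne^{\gamma_E}$, the arguments in Eq. (3) are

$$
\begin{aligned}
\ell_S&=\lambda_S-2\ln\bar N,&\qquad\lambda_S&=\ln\frac{sv^3}{(1-v)\mu^2},\\
\ell_J&=\lambda_J-\ln\bar N,&\lambda_J&=\ln\frac{sv}{\mu^2}.
\end{aligned}\tag{6}
$$

Our $\ell_S$ is $2L$ in the notation of Ref. [12].

The soft amplitudes of the two processes are different. In the one-loop soft current [20], a pair of lines carries the phase $e^{-i\pi\epsilon}$ if both are incoming and $e^{i\pi\epsilon}$ otherwise, the dimension being $4-2\epsilon$. At two loops, this is harmless, since $\sin\pi\epsilon$ multiplies the antisymmetric product of three colour charges, which drops out for three partons. At three loops, the square of the current contains the interference of the pairs $(bc)$ and $(bd)$. Its weight is $\cos2\pi\epsilon$ in $S^{--+}$ and 1 in $S^{-++}$. The result of Ref. [13] therefore cannot be transferred cut by cut.

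We shall now show that, nevertheless, **the bare soft functions obey**

$$
S^{--+}=S^{---}=S^{+++}=S^{-++}\tag{7}
$$

**to all orders in $\alpha_s$, for any $N_c$ and $N_F$.**

We use Feynman gauge and dimensional regularization, with scaleless integrals set to zero. Two points on different lines of equal orientation are space-like separated, because $(\sigma n_i-\sigma'n_j)^2=-2\sigma\sigma'n_i\cdot n_j<0$. The fields at these points commute. So do the fields on one and the same line: they commute for $n_i^2<0$, and the bare light-like line is obtained by putting $n_i^2=0$ at fixed $\epsilon$, where terms non-analytic in $n_i^2$ are scaleless (cf. Refs. [16,21]). Hence time ordering is immaterial among lines of equal orientation.

*First equality.* Let $Z=Y_b^-Y_c^-\,{\cal C}$. For $\eta_d=+$, all fields on line $d$ are later than those in $Z$. For $\eta_d=-$, they commute with them. In both cases, $O=Y_d^{\eta_d}Z$. Writing the $\delta$ function as a Fourier integral and using translation invariance, we find

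$$
S^{--\eta}(\omega)=\int\frac{dr}{2\pi}\,e^{i\omega r}\,\langle0|Z^\dagger(rn_d)\,Y_d^{\eta\dagger}(rn_d)\,Y_d^{\eta}(0)\,Z(0)|0\rangle.\tag{8}
$$

The measurement displaces line $d$ along itself. Let $U(r_2,r_1)$ be the gauge link from $r_1n_d$ to $r_2n_d$. Equation (4) states that $Y_d^\eta(rn_d)=U(\eta\infty,r)$. By unitarity and the composition law,

$$
Y_d^{\eta\dagger}(rn_d)\,Y_d^\eta(0)=U(r,\eta\infty)\,U(\eta\infty,0)=U(r,0).\tag{9}
$$

For $\eta=+$, this reduction to a finite segment is well known [13,22]. Since the segment does not depend on $\eta$, we obtain $S^{--+}=S^{---}$.

*Second equality.* All three lines are now incoming, and the time ordering may be dropped. We can thus use time reversal, as Moult and Zhu did for two lines [16]. The antiunitary symmetry $\Theta=PT$ leaves the vacuum and the momentum operator invariant. On each element of the matrix field ${\cal A}_\mu=A_\mu^at^a$, it acts as

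$$
\Theta{\cal A}_\mu(x)\Theta^{-1}={\cal A}_\mu(-x).
$$

We represent an adjoint index by a traceless pair of fundamental ones. The tensors $t^a_{ij}$ and $d^{abc}$ that occur as $\cal C$ are then real combinations of Kronecker symbols. As $\Theta$ also reverses the sign of $i$ in Eq. (4), we have $\Theta Y_i^-(0)\Theta^{-1}=Y_i^+(0)$, element by element. It follows that

$$
\Theta\,Y_b^-Y_c^-Y_d^-\,{\cal C}|0\rangle=Y_b^+Y_c^+Y_d^+\,{\cal C}|0\rangle.\tag{10}
$$

On the right-hand side, the time ordering may be restored. Antiunitarity gives $S^{+++}=(S^{---})^*$. Both functions are expectation values of a Hermitian operator and hence real, so they are equal.

*Third equality.* This one holds already for the amplitudes. It is the familiar agreement between the soft factors of deep-inelastic scattering and $e^+e^-$ annihilation [14,15,17]. We need it for three lines at all orders and give a derivation.

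Consider a position-space diagram for $\langle X|{\rm T}[Y_b^\eta Y_c^+Y_d^+]|0\rangle$. Each outgoing quantum, of momentum $k_j$, supplies a plane wave $e^{ik_j\cdot y}$. Each propagator is proportional to $\int_0^\infty d\xi\,\xi^{-\epsilon}e^{-i\xi(y-y')^2}$ or to a derivative of this. We keep the vertices $x_m$ on the Wilson lines fixed and integrate over the other vertices one at a time.

The Gaussian integral over a vertex $y$ with neighbours $y_i$ changes the phase according to the star-mesh rule of network theory,

$$
-\sum_i\xi_i(y-y_i)^2+q\cdot y\;\longrightarrow\;-\sum_{i<i'}\frac{\xi_i\xi_{i'}}{\xi}(y_i-y_{i'})^2+\sum_i\frac{\xi_i}{\xi}\,q\cdot y_i+\frac{q^2}{4\xi},\tag{11}
$$

where $\xi=\sum_i\xi_i$. All new weights are non-negative. By induction, the integrand becomes a polynomial in the $x_m$ times $e^{i\Phi}$, with

$$
\Phi=-\sum_{m<m'}g_{mm'}(x_m-x_{m'})^2+\sum_{j,m}z_{jm}\,k_j\cdot x_m+\Phi_0.\tag{12}
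$$

Here, $g_{mm'}\ge0$, $z_{jm}\ge0$, and $\Phi_0$ are independent of the $x_m$ and of $\eta$.

On line $b$, we write $x_m=\eta\sigma\tau_mn_b$, where $\sigma$ is the parameter of the outermost vertex and $0<\tau_m\le1$. On the other two lines, $x_{m'}=\sigma_{m'}n_{m'}$, with $\sigma_{m'}>0$ and $n_{m'}\in\{n_c,n_d\}$. Because $n_b^2=0$, the phase is linear in $\sigma$. Its $\sigma$-dependent part is $\eta\sigma\Lambda$, where

$$
\Lambda=\sum_{m\in b}\tau_m\Big[2\sum_{m'\notin b}g_{mm'}\sigma_{m'}\,n_b\cdot n_{m'}+\sum_jz_{jm}\,n_b\cdot k_j\Big].\tag{13}
$$

The colour factor does not depend on $\eta$. The measure of line $b$ and the polynomial together give $d\sigma/\sigma$ times positive powers of $\eta\sigma$. All dependence on $\eta$ thus resides in

$$
\int_0^\infty\frac{d\sigma}{\sigma}\,(\eta\sigma)^p\,e^{i\eta\sigma\Lambda-0\sigma}=\Gamma(p)\left(\frac{i}{\Lambda+i\eta0}\right)^p.\tag{14}
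$$

No term in Eq. (13) is negative. If line $b$ carries vertices but is linked by propagators neither to another line nor to an emitted quantum, the diagram is scaleless. Otherwise, $\Lambda>0$ throughout the interior of the parameter region and of the phase space. Its zeros are then end-point singularities, which are defined by analytic continuation and do not involve the $i0$. Equation (14) is therefore independent of $\eta$, and so is every diagram. Inserting a complete set of states $X$ in Eq. (5) yields $S^{+++}=S^{-++}$. This completes the proof of Eq. (7).

If line $c$ were incoming as well, Eq. (13) would contain terms of both signs, and the $i0$ would matter. This is the origin of the phases noted above, and the reason why the first two steps are needed.

## 3. Analytic results

Equation (7) holds before renormalization, so it applies to the anomalous dimensions and the finite parts alike. A first consequence is an all-order relation between two cross sections. Let $\tilde\sigma^{\rm pr}$ and $H^{\rm pr}$ refer to $b\bar c\to\gamma+X$, with variables $s',v',N'$ defined with the photon as the observed particle. There, the squared jet scale is $s'v'/\bar N'$, and the squared soft scale is $s'v'/[(1-v')\bar N'^2]$ [19]. Comparing with Eq. (6), we find, at leading power and equal $\mu$,

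$$
\frac{\tilde\sigma_{bc}(s,v,N)}{H_{bc}(s,v)}=\frac{\tilde\sigma^{\rm pr}_{b\bar c}(s/v^2,v,N/v^2)}{H^{\rm pr}_{b\bar c}(s/v^2,v)}.\tag{15}
$$

More importantly, all factors in Eq. (3) are now known to three loops. The hard functions need no analytic continuation. Indeed, $\gamma q\to qg$ and $\gamma g\to q\bar q$ are the time reverses of $qg\to q\gamma$ and $q\bar q\to g\gamma$, and have the same spin- and colour-summed squares. The minimally subtracted helicity amplitudes of both reactions are given through three loops in Ref. [10].

The table lists the channels, up to charge conjugation. We denote the Casimir invariant of parton $i$ by $C_i$ and put $C_S=(C_b+C_c-C_d)/2$. The last column gives the Born term $H^{(0)}_{bc}$ in units of $2\pi\alpha\alpha_se_q^2/(sv)$.

| $\gamma b\to cd$ | $C_S$ | Soft function [13] | Amplitude [10] | Born term |
|---|---|---|---|---|
| $\gamma q\to qg$ | $C_F-C_A/2$ | $q\bar q\to g$ | $qg\to q\gamma$ | $C_F\frac{1+(1-v)^2}{1-v}$ |
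| $\gamma q\to gq$ | $C_A/2$ | $qg\to q$ | $qg\to q\gamma$ | $C_F\frac{1+v^2}{v}$ |
| $\gamma g\to q\bar q$ | $C_A/2$ | $qg\to q$ | $q\bar q\to g\gamma$ | $T_F\frac{v^2+(1-v)^2}{v(1-v)}$ |

There is also the loop-induced channel $\gamma g\to gg$, with $C_S=C_A/2$, whose amplitudes are likewise given in Ref. [10]. It starts at $O(\alpha\alpha_s^3)$, so that its first correction and NLL evolution suffice at our accuracy. For this channel, $H^{(0)}$ stands for the squared one-loop amplitude.

We next derive the scale dependence. At large $x$, the diagonal splitting functions behave as $A_i/(1-x)_++B_i\,\delta(1-x)$. The loss of a momentum fraction $1-x$ shifts $s_4$ by $(1-x)s(1-v)$ on leg $b$ and by $(1-x)s$ on leg $c$. With $M_b=M_p$ and $M_c=M_h$, this gives

$$
\frac{d\ln\tilde\sigma_{bc}}{d\ln M_i^2}=A_i\ln\bar N_i-B_i,\qquad\bar N_b=\frac{1-v}{v}\,\bar N,\qquad\bar N_c=\frac{\bar N}{v}.\tag{16}
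$$

The jet and soft functions obey

$$
\frac{d\ln\tilde J_d}{d\ln\mu^2}=-A_J\ell_J-\gamma_J,\qquad\frac{d\ln\tilde S}{d\ln\mu^2}=-A_S\ell_S-\gamma_S.\tag{17}
$$

The first equation, with $A_J=A_d$, is standard [11]. The second follows from Eqs. (3) and (16), because $H_{bc}$ is independent of $N$ and $\tilde S$ depends on $N$ only through $\ell_S$. The coefficient of $\ln N$ yields

$$
A_S=\tfrac12(A_b+A_c-A_d).
$$

This does not assume Casimir scaling, which fails at four loops. Since prompt-photon production has the same $\tilde S$, it also confirms that $A_c$ is the same for fragmentation functions and parton densities.

We integrate Eq. (17) from the scales

$$
\mu_S^2=\frac{sv^3}{(1-v)\bar N^2},\qquad\mu_J^2=\frac{sv}{\bar N},
$$

at which $\ell_S$ and $\ell_J$ vanish, and use Eq. (16) to separate the factorization scales. The resummed cross section is

$$
\boxed{\begin{aligned}
\tilde\sigma_{bc}={}&H_{bc}(s,v;\mu^2)\;\tilde S^{--+}\big(0,a_s(\mu_S^2)\big)\;\tilde J_d\big(0,a_s(\mu_J^2)\big)\\
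&\times\exp\Bigg\{\sum_{I=S,J}\int_{\mu_I^2}^{\mu^2}\frac{dq^2}{q^2}\left[A_I\ln\frac{q^2}{\mu_I^2}-\gamma_I\right]+\sum_{i=b,c}\int_{\mu^2}^{M_i^2}\frac{dq^2}{q^2}\left[A_i\ln\bar N_i-B_i\right]\Bigg\},
\end{aligned}}\tag{18}
$$

with the anomalous dimensions evaluated at $a_s(q^2)$. The following published inputs enter; we do not reprint the lengthy expressions.

- $A_q$, $A_g$ [23] and the $\beta$ function [24] through four loops.
- $B_q$ and $B_g$ through three loops, where the space-like [25] and time-like [26] values coincide.
- $\gamma_J$ and $\tilde J_d(0,a_s)=1+\sum_nc_n^Ja_s^n$ through three loops [11].
- $\gamma_S$ and $\tilde S^{--+}(0,a_s)=1+\sum_nc_n^Sa_s^n$ through three loops, from Sect. 5 of Ref. [13].
- $H_{bc}$ through three loops [10].

These are the ingredients of N³LL′ accuracy. The terms left undetermined in $\ln(\tilde\sigma_{bc}/H^{(0)}_{bc})$ are $a_s^n\ln^kN$ with $n\ge4$ and $k\le n-3$. Multiplied by powers of $a_s\ln^2N$, they first affect $a_s^n\ln^{2n-7}N$. Equation (18) thus fixes the seven towers $2n-6\le k\le2n$ at every order. By comparison, NLL resummation with one-loop constants fixes three, and NNLL resummation with two-loop constants fixes five.

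We now turn to the fixed-order expansion, at $M_p=M_h=\mu$. We write $A=\sum_nA_na_s^n$, and similarly for $\gamma$ and $B$, and $da_s/d\ln\mu^2=-\beta_0a_s^2-\beta_1a_s^3-\dots$. The logarithm of $\tilde S$ or $\tilde J_d$ has the form $\sum_na_s^nF_n(\ell)$. Equation (17) then becomes

$$
F_n'=A_n\ell+\gamma_n-\sum_{k=1}^{n-1}k\,\beta_{n-1-k}F_k,
$$

with the solution

$$
\begin{aligned}
F_1={}&\tfrac12A_1\ell^2+\gamma_1\ell+e_1,\\
F_2={}&-\tfrac16\beta_0A_1\ell^3+\tfrac12(A_2-\beta_0\gamma_1)\ell^2+(\gamma_2-\beta_0e_1)\ell+e_2,\\
F_3={}&\tfrac1{12}\beta_0^2A_1\ell^4-\tfrac16\left(2\beta_0A_2+\beta_1A_1-2\beta_0^2\gamma_1\right)\ell^3\\
&+\tfrac12\left(A_3-2\beta_0\gamma_2-\beta_1\gamma_1+2\beta_0^2e_1\right)\ell^2+(\gamma_3-2\beta_0e_2-\beta_1e_1)\ell+e_3.
\end{aligned}\tag{19}
$$

Here, $e_1=c_1$, $e_2=c_2-c_1^2/2$, and $e_3=c_3-c_1c_2+c_1^3/3$. Putting $\ln(H_{bc}/H^{(0)}_{bc})=\sum_n\chi_na_s^n$ and $y=-\ln\bar N$, we define

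$$
W_n(y)=\chi_n+F_n^S(\lambda_S+2y)+F_n^J(\lambda_J+y).\tag{20}
$$

The coefficients of $a_s^n$ in $\tilde\sigma_{bc}/H_{bc}^{(0)}$ are the polynomials

$$
P_1=W_1,\qquad P_2=W_2+\tfrac12W_1^2,\qquad P_3=W_3+W_1W_2+\tfrac16W_1^3.\tag{21}
$$

To return to $w$ space, let ${\cal D}_k=[\ln^k(1-w)/(1-w)]_+$. At large $N$, $e^{\nu y}=\bar N^{-\nu}$ is the moment of

$$
\frac{e^{-\gamma_E\nu}}{\Gamma(\nu)}(1-w)^{\nu-1}=\frac{e^{-\gamma_E\nu}}{\Gamma(1+\nu)}\Big[\delta(1-w)+\sum_{k\ge0}\frac{\nu^{k+1}}{k!}{\cal D}_k\Big].\tag{22}
$$

Expanding in $\nu$, we obtain the complete singular part through N³LO:

$$
\boxed{\begin{aligned}
\sigma_{bc}&=H^{(0)}_{bc}\Big[\delta(1-w)+\sum_{n=1}^3a_s^nK_n\Big],\\
K_n&=R_n(0)\,\delta(1-w)+\sum_{k=0}^{2n-1}\frac{R_n^{(k+1)}(0)}{k!}\,{\cal D}_k,
\end{aligned}}\tag{23}
$$

where $R_n^{(k)}$ is the $k$th derivative of

$$
R_n(y)=\Big[1-\frac{\zeta_2}{2}\partial_y^2+\frac{\zeta_3}{3}\partial_y^3+\frac{\zeta_4}{16}\partial_y^4+\Big(\frac{\zeta_5}{5}-\frac{\zeta_2\zeta_3}{6}\Big)\partial_y^5+\Big(\frac{\zeta_3^2}{18}-\frac{5\zeta_6}{128}\Big)\partial_y^6\Big]P_n(y).\tag{24}
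$$

The constant $c_3^S$ enters $R_3(0)$ with unit weight. It cannot be inferred from the renormalization group, and it is here that Eq. (7) is indispensable.

The one-loop inputs are $A_{i,1}=4C_i$, $B_{q,1}=3C_F$, $B_{g,1}=\beta_0$, $\gamma_{J,1}=-B_{d,1}$, $\gamma_{S,1}=0$, and $c_1^S=\pi^2C_S$. The jet constant $c_1^J$ is $C_F(7-2\pi^2/3)$ for quarks and $C_A(67/9-2\pi^2/3)-10N_F/9$ for gluons. With

$$
\kappa=8C_S+2C_d,\qquad\rho=8C_S\lambda_S+4C_d\lambda_J-B_{d,1},\qquad\theta=-\tfrac23\beta_0(8C_S+C_d),
$$

Eq. (23) gives

$$
\begin{aligned}
K_1={}&2\kappa\,{\cal D}_1+\rho\,{\cal D}_0\\
&+\left[\chi_1+2C_S\lambda_S^2+2C_d\lambda_J^2-B_{d,1}\lambda_J+c_1^S+c_1^J-\zeta_2\kappa\right]\delta(1-w),\\
K_2={}&2\kappa^2\,{\cal D}_3+3(\kappa\rho+\theta)\,{\cal D}_2+\dots,\\
K_3={}&\kappa^3\,{\cal D}_5+\tfrac52\kappa(\kappa\rho+2\theta)\,{\cal D}_4+\dots,
\end{aligned}\tag{25}
$$

where the dots stand for the lower distributions of Eq. (23).

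As a check of the normalization and the kinematics, we compare $K_1$ with the general NLO formula in Eq. (24) of Ref. [5], taking the first incoming parton to be colourless. That work expands in $\alpha_s/2\pi$ and subtracts the infrared poles non-minimally. According to its Eq. (21), $\chi_1/2$ exceeds its finite virtual term, at $\mu^2=s$, by

$$
\begin{aligned}
&-C_S\ln^2v-(C_b-C_S)\ln^2(1-v)+\pi^2(C_c-C_S)\\
&\quad+\sum_{i=b,c,d}\left\{\frac{\pi^2}{12}C_i+\frac12B_{i,1}\ln[v(1-v)]\right\}.
\end{aligned}\tag{26}
$$

After this conversion, $K_1/2$ reproduces the coefficients of ${\cal D}_1$, ${\cal D}_0$, and $\delta(1-w)$ found there.

The pole part of Eq. (7) can be checked at three loops. Equations (3), (16), and (17) require

$$
\gamma_S=\gamma_H-\gamma_J+B_b+B_c,\tag{27}
$$

where $\gamma_H$ is the non-logarithmic part of $d\ln H_{bc}/d\ln\mu^2$. It contains the three-parton term $-24N_c(\zeta_5+2\zeta_2\zeta_3)a_s^3$ and is the same in all crossed channels [10]. For $S^{--+}$, Eq. (27) holds with the space-like $B_c$, as verified by explicit calculation in Ref. [13]. For $S^{-++}$, it must hold with the time-like $B_c$. The two are known to agree at this order [25,26], as Eq. (7) demands.

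Finally, we state the scope of these results. In the singular terms, the uncompensated dependence on $\mu$, $M_p$, and $M_h$ is of $O(\alpha\alpha_s^3)$ at NLO and is now postponed to $O(\alpha\alpha_s^5)$. There is no dependence on the photon factorization scale at this power. At any fixed order, the photon's parton densities grow at most logarithmically as $x_\gamma\to1$, so their moments are suppressed by $1/N$ relative to those of $\delta(1-x_\gamma)$. Equation (18) therefore gives the entire leading power of $\gamma p\to h+X$ at threshold.

We have not calculated the terms that are regular at $w=1$, nor improved the resolved contribution, which dominates at small $p_T$. Both are retained at NLO by adding Eq. (18), less its expansion through $O(\alpha\alpha_s^2)$, to the prediction of Ref. [1]. We have made no numerical evaluation, so the size of the new corrections for HERA and the Electron-Ion Collider remains to be determined.
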